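\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{problem*}{Problem}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Extremally Disconnected Paratopological Groups]{Nonexpanding Maps\\
and Extremally Disconnected Paratopological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2000 Arhangel'skii asked whether every regular extremally disconnected paratopological group is a topological group. We prove in ZFC that the answer is positive, even for Hausdorff groups: any Hausdorff extremally disconnected group with continuous multiplication has continuous inversion and contains an open Boolean subgroup. The main tool is a counterpart of Frol\'{\i}k's fixed point theorem for maps which need not be invertible but do not expand a continuous pseudometric. As a consequence, the existence of a separable nondiscrete Hausdorff extremally disconnected paratopological group is independent of ZFC.
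\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

A group with a topology is \emph{paratopological} if its multiplication is jointly continuous, and a space is \emph{extremally disconnected} if all its open sets have open closures. The subject of this paper is the following problem, which was raised in~\cite{Arh00} and is among the open problems in the monograph of Arhangel'skii and Tkachenko~\cite[Section~4.5]{AT}.

\begin{problem*}[Arhangel'skii, 2000]
Is every extremally disconnected (regular) paratopological group a topological group?
\end{problem*}

We solve this problem in ZFC, with no restriction on the cardinality or algebraic structure of the group and without assuming regularity. We prove that \emph{every Hausdorff extremally disconnected paratopological group is a topological group and contains an open Boolean subgroup} (Theorem~\ref{t:main}). The Hausdorff axiom cannot be weakened to~$T_1$.

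The search for topological properties which force inversion to be continuous has a long history. Ellis~\cite{Ellis} showed that local compactness is such a property, Brand~\cite{Brand} did the same for \v{C}ech completeness, and Reznichenko~\cite{Rez94}, for pseudocompactness; many later results are surveyed in~\cite{Tkachenko}. These theorems depend on compactness or Baire category arguments, which extremal disconnectedness does not provide.

What it does provide is Frol\'{\i}k's theorem~\cite{Frolik}: \emph{the fixed points of a homeomorphism of a Hausdorff extremally disconnected space onto itself form a clopen set} (a short proof in this generality is given in~\cite{Arh00}). Applied to inversion, it yields Malykhin's theorem~\cite{Malykhin} that a Hausdorff extremally disconnected topological group has an open Boolean subgroup. Arhangel'skii~\cite{Arh00} used the same method for \emph{semitopological} groups (those with separately continuous multiplication) in which inversion is continuous, and Protasov~\cite{Protasov02} constructed in ZFC an extremally disconnected group of this kind with no open Abelian subgroups. For paratopological groups, the closest earlier result that we know of is also due to Protasov (see~\cite{Protasov98, Protasov02}): inversion is continuous if the topology is maximal among all Hausdorff topologies without isolated points. Maximal spaces form a narrow subclass of the extremally disconnected ones.

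In a paratopological group, Frol\'{\i}k's theorem cannot be applied to inversion. The power maps $x\mapsto x^2$ and $x\mapsto x^3$ are continuous, but the theorem is false for continuous maps, and even for open continuous self-maps of compact spaces~\cite{Thummel}. Our substitute for it is the following result: \emph{if a continuous self-map $f$ of an extremally disconnected space does not expand a continuous pseudometric $d$, then $d(f^n(x),f^{n+1}(x))\to 0$ for all $x$ in a neighborhood of any fixed point of $f$} (Theorem~\ref{t:nonexp}).

This result is proved in Section~\ref{s:orbits}, where no groups appear. In Section~\ref{s:subgroups} we show that the squares of all elements close to the identity lie in every open subgroup, which reduces the problem to one about homomorphisms to Abelian groups. Section~\ref{s:inversion} deals with such homomorphisms and completes the solution. Section~\ref{s:answers} contains consequences, examples, and questions.

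No separation axioms are assumed unless they are mentioned, and neighborhoods need not be open. We constantly use the fact that disjoint open subsets of an extremally disconnected space have disjoint closures. Open subspaces and dense subspaces of such a space are extremally disconnected.

The identity element of a group is denoted by $e$, and the centralizer of an element $x$, by $C(x)$. A group is \emph{Boolean} if $x^2=e$ for all its elements $x$. Translations of a paratopological group are homeomorphisms; hence every subgroup which is a neighborhood of $e$ is clopen.

Given a map $f\colon X\to X$, we write $f^n$ for its $n$th iterate and call $\{f^n(x): n\in\omega\}$ the \emph{orbit} of $x$. A set $A\subset X$ is \emph{invariant} if $f(A)\subset A$. A pseudometric on a space $X$ is \emph{continuous} if it is continuous as a function on $X\times X$ or, equivalently, if each ball of positive radius is a neighborhood of its center. By a \emph{seminorm} on an Abelian group $A$ we mean a function $\|\cdot\|\colon A\to[0,1]$ such that $\|e\|=0$, $\|a^{-1}\|=\|a\|$, and $\|ab\|\le\|a\|+\|b\|$.

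Apart from Frol\'{\i}k's theorem, the proof of the main result uses three classical facts.
\begin{itemize}
\item
The three-set lemma~\cite{dBE, Katetov}: for any set $S$ and any map $t\colon S\to S$, there is a map $c\colon S\to\{0,1,2\}$ such that $c(t(s))\ne c(s)$ whenever $t(s)\ne s$.
\item
Stone's theorem~\cite{Stone}: any open cover of a pseudometric space has a locally finite open refinement.
\item
Markov's theorem (see~\cite[Section~3.3]{AT}): if $A$ is a Hausdorff Abelian topological group and $a\in A\setminus\{e\}$, then $\|a\|>0$ for some continuous seminorm on~$A$.
\end{itemize}

\section{Orbits near a fixed point}\label{s:orbits}

Throughout this section, $X$ is an extremally disconnected space, $f\colon X\to X$ is a continuous map, and $p\in X$ is a point with $f(p)=p$.

\begin{definition}
A \emph{coloring} of an open set $D\subset X$ is a locally constant map from $D$ to a finite set.
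\end{definition}

Colorings are a customary means of studying fixed points; see, e.g., \cite{Katetov, KS}. For compact spaces, the first assertion of the next lemma belongs to the known theory of fixed points which began with~\cite{Frolik} (see also~\cite{Thummel}). We give a proof for arbitrary spaces.

\begin{lemma}\label{l:stable}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}]
For any clopen neighborhood $W$ of $p$, there is a clopen neighborhood $V$ of $p$ such that $f^n(V)\subset W$ for all $n\in\omega$.
\item[{\rm(ii)}]
For any coloring $c$ of an open set $D\subset X$, there is a neighborhood $V$ of $p$ such that $c$ takes at most one value on $D\cap\bigcup_{n\in\omega}f^n(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\omega$, let
$$
A_n=\{x\in X: f^i(x)\in W \text{ for all } i<n \text{ and } f^n(x)\notin W\}.
$$
These sets are clopen and pairwise disjoint, $A_0=X\setminus W$, and $f(A_{n+1})\subset A_n$. The disjoint open sets $E=\bigcup_nA_{2n}$ and $O=\bigcup_nA_{2n+1}$ satisfy $f(O)\subset E$ and $f(E\cap W)\subset O$. Since $f$ is continuous and fixes $p$, and $W$ is a neighborhood of $p$, it follows that $p\in\overline E$ if and only if $p\in\overline O$. But $\overline E\cap\overline O=\varnothing$, so $p$ lies in neither closure. The set $V=X\setminus(\overline E\cup\overline O)$ is as required in~(i).

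Let us prove (ii). The fibers of $c$ are finitely many disjoint open sets. Their closures are clopen and disjoint, so at most one of them contains $p$. Let $W$ be the complement of the union of those closures which do not contain $p$. Then $c$ takes at most one value on $D\cap W$, and we apply~(i) to~$W$.
\end{proof}

Our first application says that, near $p$, a function cannot gradually decrease to zero along an orbit.

\begin{proposition}\label{p:slow}
Let $h\colon X\to[0,\infty)$ be a continuous function. Suppose that $h(x)/2\le h(f(x))\le h(x)$ for all $x$ in a clopen neighborhood $W$ of $p$. Then $p$ has a neighborhood $V$ such that $h(f^n(x))\ge h(x)/2$ for all $x\in V$ and $n\in\omega$.
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$, let $F_j$ be the closure of $\{x: h(x)>2^{-j}\}$. The sets $F_j$ are clopen and increase with $j$; we have $h\ge2^{-j}$ on $F_j$ and $h\le2^{-j}$ outside $F_j$. Hence, for each point $x$ of the open set $D=\{x: h(x)>0\}$, there is a unique integer $\ell(x)$ such that $x\in F_{\ell(x)}\setminus F_{\ell(x)-1}$. The function $\ell$ is locally constant on $D$, and
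\begin{equation}\label{e:level}
2^{-\ell(x)}\le h(x)\le 2^{1-\ell(x)}.
\end{equation}
If $x\in W\cap D$, then $f(x)\in D$, and \eqref{e:level} gives
\begin{equation}\label{e:step}
-1\le \ell(f(x))-\ell(x)\le 2.
\end{equation}

By Lemma~\ref{l:stable}, there is a neighborhood $V$ of $p$ such that all $f^n(V)$ lie in $W$ and the coloring $\ell\bmod 3$ takes at most one value on $D\cap\bigcup_nf^n(V)$. Take $x\in V$; we may assume that $h(x)>0$. The orbit of $x$ is contained in $W\cap D$, so by~\eqref{e:step} the function $\ell$ itself is constant on this orbit. The required inequality now follows from~\eqref{e:level}.
\end{proof}

The second application is the main result of this section.

\begin{theorem}\label{t:nonexp}
Let $d$ be a continuous pseudometric on $X$ such that $d(f(x),f(y))\le d(x,y)$ for all $x,y\in X$. Then $p$ has a neighborhood $V$ such that
$$
\lim_{n\to\infty}d(f^n(x),f^{n+1}(x))=0\quad\text{for all }x\in V.
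$$
\end{theorem}

\begin{proof}
The formula $d'(x,y)=\lim_n d(f^n(x),f^n(y))$ defines a pseudometric, which is continuous because $d'\le d$. It satisfies $d'(f(x),f(y))=d'(x,y)$. We set
$$
\delta(x)=d'(x,f(x))\quad\text{and}\quad D=\{x\in X:\delta(x)>0\}.
$$
Since $\delta\circ f=\delta$, the set $D$ is invariant. We must find a neighborhood of $p$ disjoint from $D$. By Lemma~\ref{l:stable}\,(ii), it is enough to construct a coloring of an open set which takes at least two values on the orbit of each point of~$D$.

First, we assign to the points of $D$ reference orbits, in a locally constant way. Let
$$
\rho(x,y)=\inf\{d'(f^m(x),f^n(y)): m,n\in\omega\}.
$$
Since $f$ preserves $d'$, we have
$$
d'(f^{m+k}(x),f^{n+l}(z))\le d'(f^m(x),f^n(y))+d'(f^k(y),f^l(z)),
$$
so $\rho$ is a pseudometric. Clearly, $\rho\le d'$ and $\rho(x,f(x))=0$. Therefore, every $\rho$-open set is open in $X$ and invariant. The inequality $|\delta(x)-\delta(y)|\le 2d'(x,y)$, applied to iterates of $x$ and $y$, gives $|\delta(x)-\delta(y)|\le2\rho(x,y)$. In particular, $D$ is $\rho$-open.

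By Stone's theorem, there exist a locally finite open cover $\{O_\alpha:\alpha<\kappa\}$ of the pseudometric space $(D,\rho)$, indexed by ordinals, and points $z_\alpha\in D$ such that
$$
O_\alpha\subset\{x:\rho(x,z_\alpha)<\delta(z_\alpha)/4\}.
$$
Let $K_\alpha$ be the closure of $O_\alpha$ in $X$. It is clopen and invariant, and
\begin{equation}\label{e:close}
\rho(x,z_\alpha)\le\delta(z_\alpha)/4\quad\text{for all }x\in K_\alpha.
\end{equation}
Each point of $D$ has an open neighborhood in $X$ which meets only finitely many sets $O_\alpha$ and hence only finitely many sets $K_\alpha$. It follows that the function
$$
a(x)=\min\{\alpha: x\in K_\alpha\}
$$
is locally constant on $D$. The invariance of the sets $K_\alpha$ implies $a(f(x))\le a(x)$.

Next, we record the position of a point along its reference orbit. For $\alpha<\kappa$ and $j\in\omega$, let $C_{\alpha,j}$ be the closure in $X$ of the open set
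$$
\{x: d'(x,f^j(z_\alpha))<\delta(z_\alpha)/3\}.
$$
The sets $C_{\alpha,j}$ are clopen. Since $f$ is continuous and preserves $d'$, and since $d'(f^j(z_\alpha),f^{j+1}(z_\alpha))=\delta(z_\alpha)>0$, we have
\begin{equation}\label{e:chain}
f(C_{\alpha,j})\subset C_{\alpha,j+1}\quad\text{and}\quad C_{\alpha,j}\cap C_{\alpha,j+1}=\varnothing.
\end{equation}
Let $D_1$ be the set of those $x\in D$ which belong to $C_{a(x),j}$ for some $j$, and let $k(x)$ be the least such $j$. Then $D_1$ is open and $k$ is locally constant on $D_1$. Thus,
$$
c(x)=
\begin{cases}
2&\text{if }k(f(x))<k(x),\\
k(x)\bmod 2&\text{otherwise}
\end{cases}
$$
defines a coloring $c\colon D_2\to\{0,1,2\}$ of the open set $D_2=D_1\cap f^{-1}(D_1)$.

Let us check that $c$ has the desired property. Take $x\in D$ and put $x_n=f^n(x)$. The ordinals $a(x_n)$ do not increase, so there are $\alpha$ and $n_0$ such that $a(x_n)=\alpha$ for all $n\ge n_0$. By~\eqref{e:close}, we have $\rho(x_{n_0},z_\alpha)<\delta(z_\alpha)/3$. Hence $x_{n_1}\in C_{\alpha,j}$ for some $n_1\ge n_0$ and $j\in\omega$. According to~\eqref{e:chain}, all points $x_n$ with $n\ge n_1$ belong to $D_1$ and, therefore, to~$D_2$.

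For $n\ge n_1$, put $k_n=k(x_n)$. By~\eqref{e:chain}, the point $x_{n+1}$ belongs to $C_{\alpha,k_n+1}$ and does not belong to $C_{\alpha,k_n}$. Consequently, either $k_{n+1}<k_n$ or $k_{n+1}=k_n+1$. The former cannot happen for all $n\ge n_1$. Choose $n\ge n_1$ with $k_{n+1}=k_n+1$. Then $c(x_n)=k_n\bmod2$, whereas $c(x_{n+1})$ is either $2$ or $(k_n+1)\bmod 2$. In both cases, $c(x_n)\ne c(x_{n+1})$.
\end{proof}

\section{Open subgroups of paratopological groups}\label{s:subgroups}

From now on, the results of Section~\ref{s:orbits} are applied to the maps $x\mapsto x^2$ and $x\mapsto x^3$ of a paratopological group and to their common fixed point $e$. We begin with a known consequence of Frol\'{\i}k's theorem (cf.~\cite{Arh00}).

\begin{lemma}\label{l:centralizer}
In a Hausdorff extremally disconnected paratopological group, the centralizer of each element is open.
\end{lemma}

\begin{proof}
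The set $C(x)$ consists of the fixed points of the homeomorphism $y\mapsto xyx^{-1}$.
\end{proof}

Let $L$ be an open subgroup. The continuity of multiplication makes each coset $x^kL$ a locally constant function of $x$. Lemma~\ref{l:centralizer} gives more: the entire sequence $(x^kL)_{k\in\omega}$ is locally constant. This is the basis of the next proof.

\begin{theorem}\label{t:subgroups}
Let $G$ be a Hausdorff extremally disconnected paratopological group. Then there is a neighborhood $U$ of $e$ such that $x^2\in L$ for every $x\in U$ and every open subgroup $L$ of~$G$.
\end{theorem}

\begin{proof}
Let $\{L_\xi:\xi<\lambda\}$ be the family of all open subgroups of $G$. For $\alpha\le\lambda$, we set
$$
N_\alpha=\bigcap_{\xi<\alpha}L_\xi\quad\text{and}\quad Q_\alpha=\{x\in G: x^2\in N_\alpha\},
$$
where $N_0=G$. All sets $Q_\alpha$ are closed. We prove by induction that they are open; then $U=Q_\lambda$ is as required.

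We have $Q_0=G$, and if $Q_\xi$ is open, then so is $Q_{\xi+1}=Q_\xi\cap\{x: x^2\in L_\xi\}$. Suppose that $\alpha$ is a limit ordinal and $Q_\xi$ is open for each $\xi<\alpha$. If $x\in Q_\alpha$ and $y\in Q_\alpha\cap C(x)$, then $(xy)^2=x^2y^2\in N_\alpha$, so that $x(Q_\alpha\cap C(x))\subset Q_\alpha$. In view of Lemma~\ref{l:centralizer}, it therefore suffices to show that $Q_\alpha$ is a neighborhood of~$e$.

The open set $D=G\setminus Q_\alpha$ is the disjoint union of the clopen sets
$$
D_\xi=Q_\xi\setminus Q_{\xi+1}=\{x: x^2\in N_\xi\setminus L_\xi\},\qquad \xi<\alpha.
$$
Let $S$ be the set of all pairs $(\xi,(A_k)_{k\in\omega})$, where $\xi<\alpha$ and each $A_k$ is a left coset of $L_\xi$. We define $\varphi\colon D\to S$ by
$$
\varphi(x)=(\xi,(x^kL_\xi)_{k\in\omega})\quad\text{for }x\in D_\xi.
$$
If $x\in D_\xi$ and $y\in C(x)\cap L_\xi$, then $(xy)^kL_\xi=x^ky^kL_\xi=x^kL_\xi$ for all $k$. Hence $\varphi$ is constant on the neighborhood $D_\xi\cap x(C(x)\cap L_\xi)$ of $x$. Thus, $\varphi$ is locally constant.

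For $q\in\{2,3\}$, we define $t_q\colon S\to S$ by
$$
t_q(\xi,(A_k)_{k\in\omega})=(\xi,(A_{qk})_{k\in\omega})
$$
and use the three-set lemma to choose $c_q\colon S\to\{0,1,2\}$ so that $c_q(t_q(s))\ne c_q(s)$ whenever $t_q(s)\ne s$. Applying Lemma~\ref{l:stable}\,(ii) to the map $x\mapsto x^q$ and the coloring $c_q\circ\varphi$ of $D$ for both values of $q$, we obtain a neighborhood $V$ of $e$ such that
\begin{equation}\label{e:same}
c_q(\varphi(x^q))=c_q(\varphi(x))\quad\text{whenever } q\in\{2,3\},\ x\in V\cap D,\ x^q\in D.
\end{equation}

Suppose that there is an $x\in V\cap D_\xi$ for some $\xi<\alpha$. Since $x^6x^{-4}=x^2\notin L_\xi$, we can choose $q\in\{2,3\}$ so that $x^{2q}\notin L_\xi$. We also have $x^{2q}\in N_\xi$. Therefore, $x^q\in D_\xi$ and $\varphi(x^q)=t_q(\varphi(x))$. Neither $x$ nor $x^2$ belongs to $L_\xi$, so $x^qL_\xi\ne xL_\xi$, and hence $t_q(\varphi(x))\ne\varphi(x)$. By the choice of $c_q$, this contradicts~\eqref{e:same}. Thus, $V\subset Q_\alpha$.
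\end{proof}

\begin{corollary}\label{c:fourth}
Let $G$ be a Hausdorff extremally disconnected paratopological group with center $Z$. Then $G$ has an open subgroup $H$ such that $x\mapsto x^4$ is a homomorphism from $H$ to~$Z$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:centralizer}, $Z$ is an intersection of open subgroups. Hence Theorem~\ref{t:subgroups} gives a neighborhood $U$ of $e$ such that $x^2\in Z$ for all $x\in U$. Take a neighborhood $V$ of $e$ with $VV\subset U$, and let $H$ be the subgroup generated by $V$; it is open. For $u,v\in V$, the elements $u^2$, $v^2$, and $(uv)^2$ belong to $Z$. Thus, the image of $V$ in $G/Z$ consists of pairwise commuting elements of order at most~$2$, and the image of $H$ is an Abelian Boolean group.

Take $x,y\in H$. By what has been shown, $x^2,y^2\in Z$ and $yx=xyz$ for some $z\in Z$. We have $x^2y=yx^2=x^2yz^2$, whence $z^2=e$. Since $(xy)^2=x^2y^2z$ is a product of three central elements, $(xy)^4=x^4y^4z^2=x^4y^4$.
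\end{proof}

\section{Seminorms and the continuity of inversion}\label{s:inversion}

To make use of Theorem~\ref{t:subgroups}, we need sufficiently many open subgroups. The following statement produces them from seminorms.

\begin{statement}\label{st:seminorm}
Suppose that $H$ is an extremally disconnected paratopological group, $\pi\colon H\to A$ is a continuous homomorphism to an Abelian topological group, and $\|\cdot\|$ is a continuous seminorm on $A$. Then
$$
L=\{x\in H:\|\pi(x)^2\|=0\}
$$
is an open subgroup of~$H$.
\end{statement}

\begin{proof}
Since $A$ is Abelian, $L$ is a subgroup. Consider the function $h\colon H\to[0,1]$ given by
$$
h(x)=\sup\{\|\pi(x)^{2^i3^j}\|: i,j\in\omega\}.
$$
It is enough to show that $h(x^2)=0$ for all $x$ in a neighborhood of $e$.

The value $h(x)$ depends only on $\pi(x)$, and we have $h(e)=0$,
$$
h(x^{-1})=h(x),\quad h(xy)\le h(x)+h(y),\quad h(x^2)\le h(x),\quad h(x^3)\le h(x).
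$$
Therefore, $d(x,y)=h(x^{-1}y)$ is a left invariant pseudometric on $H$, and
$$
d(x^q,y^q)=h((x^{-1}y)^q)\le d(x,y)\quad\text{for }q\in\{2,3\}.
$$

Let us check that $d$ is continuous. Given $\varepsilon>0$, the closure $W_0$ of the open set $\{x:\|\pi(x)\|<\varepsilon\}$ is a clopen neighborhood of $e$ on which $\|\pi(x)\|\le\varepsilon$. Applying Lemma~\ref{l:stable}\,(i) twice, we find clopen neighborhoods $W_1$ and $W_2$ of $e$ such that $x^{2^i}\in W_0$ for all $x\in W_1$ and $i\in\omega$, and $x^{3^j}\in W_1$ for all $x\in W_2$ and $j\in\omega$. Then $h\le\varepsilon$ on $W_2$, so $d(x,y)\le\varepsilon$ whenever $y\in xW_2$. Thus, $d$ is continuous, and so is $h=d(e,\cdot)$.

By Theorem~\ref{t:nonexp}, applied to $x\mapsto x^2$ and to $x\mapsto x^3$, there is a neighborhood $V$ of $e$ such that
\begin{equation}\label{e:limits}
\lim_{n\to\infty}h(x^{2^n})=0\quad\text{and}\quad\lim_{n\to\infty}h(x^{2\cdot3^n})=0\quad\text{for all }x\in V.
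\end{equation}
Consider the open set $P=\{x\in H: h(x^2)>h(x)/2\}$.

Suppose first that $e\in\overline P$. Then $\overline P$ is a clopen neighborhood of $e$ on which $h(x)/2\le h(x^2)\le h(x)$. Proposition~\ref{p:slow} gives a neighborhood $V'$ of $e$ such that $h(x^{2^n})\ge h(x)/2$ for all $x\in V'$ and $n\in\omega$. By the first relation in~\eqref{e:limits}, for every $x\in V\cap V'$, we have $h(x)=0$ and hence $h(x^2)=0$.

Now suppose that $e\notin\overline P$. Then $H\setminus\overline P$ is a clopen neighborhood of $e$ on which
$$
h(x)\ge h(x^3)\ge h(x)-h(x^2)\ge h(x)/2.
$$
Proposition~\ref{p:slow} gives a neighborhood $V'$ of $e$ such that $h(y^{3^n})\ge h(y)/2$ for all $y\in V'$ and $n\in\omega$. Taking $y=x^2$ and using the second relation in~\eqref{e:limits}, we see that $h(x^2)=0$ on the neighborhood $\{x\in V: x^2\in V'\}$ of~$e$.
\end{proof}

We are ready to solve the problem stated in the introduction.

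\begin{theorem}\label{t:main}
Every Hausdorff extremally disconnected paratopological group is a topological group and contains an open Boolean subgroup.
\end{theorem}

\begin{proof}
Let $G$ be such a group, and let $Z$ be its center. We equip $Z$ with a group topology by a standard construction (cf.~\cite{BR}). For each neighborhood $W$ of $e$ in $G$, put
$$
W^*=(W\cap Z)(W\cap Z)^{-1}.
$$
These sets are symmetric and form a filter base. Since $Z$ is Abelian, $VV\subset W$ implies $V^*V^*\subset W^*$. Hence the sets $W^*$ form a neighborhood base at $e$ of a group topology on $Z$; we denote the resulting topological group by $A$. For any $z\in Z\setminus\{e\}$, there is a $W$ with $zW\cap W=\varnothing$, and then $z\notin W^*$. Thus, $A$ is Hausdorff.

Let $H$ be the open subgroup given by Corollary~\ref{c:fourth}. It is an extremally disconnected paratopological group. The homomorphism $\pi\colon H\to A$ defined by $\pi(x)=x^4$ is continuous at $e$, because $x\mapsto x^4$ is continuous in $G$ and $W\cap Z\subset W^*$. Hence $\pi$ is continuous. By Statement~\ref{st:seminorm}, for every continuous seminorm $\|\cdot\|$ on $A$, the set
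$$
\{x\in H:\|x^8\|=0\}
$$
is an open subgroup of $H$, and therefore of~$G$.

Let $U$ be the neighborhood given by Theorem~\ref{t:subgroups}. If $x\in U$, then $x^2$ lies in all these subgroups, so that $x^{16}\in A$ and $\|x^{16}\|=0$ for every continuous seminorm on $A$. By Markov's theorem, $x^{16}=e$. Thus, inversion coincides on $U$ with the continuous map $x\mapsto x^{15}$. It is therefore continuous at $e$, and the identity $(gx)^{-1}=x^{-1}g^{-1}$ shows that it is continuous at every $g\in G$.

We have proved that $G$ is a topological group. The second assertion is now Malykhin's theorem~\cite{Malykhin}. Indeed, by Frol\'{\i}k's theorem, $\{x: x^{-1}=x\}$ is open, so it contains $VV$ for some neighborhood $V$ of $e$, and $V$ generates an open Boolean subgroup.
\end{proof}

\section{Consequences and questions}\label{s:answers}

Theorem~\ref{t:main} places a strong algebraic restriction on the underlying group, since an open subgroup of a nondiscrete Hausdorff group is infinite.

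\begin{corollary}
If a group has no infinite Boolean subgroups \textup(for example, if it is torsion-free\textup), then the discrete topology is its only Hausdorff extremally disconnected topology with continuous multiplication.
\end{corollary}

Arhangel'skii also asked whether a nondiscrete regular extremally disconnected paratopological group can be constructed in ZFC (see~\cite{Arh00} and \cite[Section~4.5]{AT}). By Theorem~\ref{t:main}, dropping the continuity of inversion gives no new examples, so this question is equivalent to his problem of 1967 on topological groups~\cite{Arh67}. We do not address the latter problem in general, but for separable groups the equivalence leads to a complete answer.

\begin{corollary}
If there is a separable nondiscrete Hausdorff extremally disconnected paratopological group, then there is a rapid ultrafilter on $\omega$. The existence of such a group is independent of ZFC.
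\end{corollary}

\begin{proof}
A countable dense subgroup of such a group is nondiscrete and extremally disconnected, and it is a topological group by Theorem~\ref{t:main}. Reznichenko and Sipacheva~\cite{RS} proved that rapid ultrafilters exist whenever there is a countable nondiscrete Hausdorff extremally disconnected topological group. Miller~\cite{Miller} proved that there are no rapid ultrafilters in Laver's model. On the other hand, Sirota~\cite{Sirota} constructed a countable nondiscrete Hausdorff extremally disconnected topological group under CH.
\end{proof}

The continuity of inversion also follows when only a dense subgroup is extremally disconnected.

\begin{corollary}
A Hausdorff paratopological group $G$ with a dense extremally disconnected subgroup $G_0$ is a topological group.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, there is an open set $O\subset G$ such that $B=O\cap G_0$ is a Boolean subgroup. We have $e\in O\subset\overline B$, and the set $\{x\in G: x^2=e\}$ is closed. Hence inversion is the identity map on $O$, so it is continuous.
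\end{proof}

We turn to the sharpness of the assumptions in Theorem~\ref{t:main}. Protasov's example~\cite{Protasov02} shows that joint continuity of multiplication cannot be replaced by separate continuity. The Hausdorff axiom is needed as well.

\begin{example}
On the additive group $\mathbb Z$, take the submonoids $\{0\}\cup\{n: n\ge m\}$, $m\ge1$, as a base of neighborhoods of zero. This defines a $T_1$ paratopological group with discontinuous inversion. Every nonempty open set in it is dense, so it is extremally disconnected.
\end{example}

Nevertheless, a form of the theorem holds without any separation axioms.

\begin{corollary}
If $W$ is a clopen subset of an extremally disconnected paratopological group $G$, then $W^{-1}$ is clopen.
\end{corollary}

\begin{proof}
Let $K$ be the intersection of all clopen neighborhoods of $e$. Left and right translations permute the quasicomponents of $G$. Hence $K$ is a normal subgroup, and every clopen set is a union of its cosets. Let $r\colon G\to G/K$ be the natural homomorphism. We give $G/K$ the topology whose base consists of the images of the clopen subsets of $G$. These images are clopen, $G/K$ is Hausdorff, and $r$ is continuous.

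If $F\subset G$ is clopen and $xy\in F$, then $V_1V_2\subset F$ for some open sets $V_1\ni x$ and $V_2\ni y$, and the product of the clopen sets $\overline{V_1}$ and $\overline{V_2}$ also lies in $F$. Thus, $G/K$ is a paratopological group. If $O\subset G/K$ is open, then $r\bigl(\overline{r^{-1}(O)}\bigr)$ is a clopen set lying between $O$ and $\overline O$, so it equals $\overline O$. Thus, $G/K$ is extremally disconnected. By Theorem~\ref{t:main}, the set $r(W)^{-1}$ is clopen, and so is its preimage~$W^{-1}$.
\end{proof}

The proofs of Theorem~\ref{t:subgroups} and Statement~\ref{st:seminorm} use only the continuity of translations and of the maps $x\mapsto x^2$ and $x\mapsto x^3$. Joint continuity is needed to construct the groups $H$ and $A$ in the proof of Theorem~\ref{t:main}.

\begin{problem}
Let $G$ be a Hausdorff extremally disconnected semitopological group in which the maps $x\mapsto x^n$, $n\ge2$, are continuous. Is $\{x\in G: x^2=e\}$ a neighborhood of~$e$?
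\end{problem}

Finally, one may try to pass to \emph{basically disconnected} spaces, in which only cozero sets are required to have open closures. Theorem~\ref{t:main} fails in this class. Indeed, on $\mathbb Z^{\omega_1}$, take as basic neighborhoods of zero the sets of nonnegative sequences vanishing below $\alpha$, where $\alpha<\omega_1$. The result is a zero-dimensional Hausdorff paratopological group with discontinuous inversion. All its $G_\delta$-sets are open, so it is basically disconnected. This example has uncountable pseudocharacter.

\begin{problem}
Is every Tychonoff basically disconnected paratopological group of countable pseudocharacter a topological group?
\end{problem}

\end{document}
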